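\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\head}[1]{\vskip1ex\noindent{\bf #1}}

\begin{document}

\title{The Lawrence--Sullivan formula as a conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The formula
$\partial e=(\ad_e)b+\sum_{i\ge0}\frac{B_i}{i!}(\ad_e)^i(b-a)$
defines a differential on the completed free graded Lie algebra on two
flat elements $a,b$ of degree $-1$ and an element $e$ of degree $0$.
No other differential has a flow along $e$ carrying $a$ to $b$ in unit
time. We prove this theorem of Lawrence and Sullivan by letting $a,b,e$
act on noncommutative power series by left multiplication, alongside
the operator $D$ given by $\partial$. Before anything is known about $D^2$,
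\begin{itemize}
\item flatness says that $(D+a)^2=D^2=(D+b)^2$;
\item the formula and the flow condition both say that
$D+a=\exp(e)\,(D+b)\exp(-e)$.
\end{itemize}
Hence $D^2$ commutes with $a$, $b$ and $e$. It also kills $1$, so it is
zero. Composing two conjugations gives the subdivision map.
\end{abstract}

\section{Introduction}

This note concerns the first step in modelling cell complexes by
differential graded Lie algebras (DGLAs). In such a model a vertex is a
flat element, that is, a solution of the Maurer--Cartan equation. An
edge is an element of degree $0$ whose flow joins the two ends. Lawrence
and Sullivan \cite[Theorem 1]{LS} showed that these rules determine a
DGLA for the interval, with
\begin{equation}\label{LS}
\partial e=(\ad_e)b+\beta(\ad_e)(b-a),\qquad
\beta(z)=\frac{z}{\exp z-1}=\sum_{i=0}^\infty\frac{B_i}{i!}z^i .
\end{equation}
The substance of their theorem is that this infinite series is
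compatible with $\partial^2=0$.

\begin{prob}
Put \eqref{LS} in a form from which $\partial^2=0$ can be read off.
\end{prob}

We will see that \eqref{LS} says that $\exp e$ conjugates one square
root of $\partial^2$ into another. Existence, uniqueness and the rule
for subdividing an interval all follow from this one equation. No result
from the papers discussed next is used in the proofs.

\head{Previous work:} The proof in \cite{LS} derives a differential
equation for the curvature along the flow. Homotopy transfer from
differential forms produces the same structure \cite{CG,FM}, and Parent
and Tanr\'e \cite{PT} identify it with a model built by induction.
Several proofs are collected in \cite[Chapter 5]{Book}. The shortest
earlier argument we know comes from the description of the model as a
cylinder by Buijs, F\'elix, Murillo and Tanr\'e \cite[Theorem 2.3]{Cyl}.
We compare it with ours at the end of Section 3.

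Our ingredients have precedents. In a DGLA, replacing $x$ by
$\partial+x$ to make the gauge action linear is the standard
``differential trick'' \cite[\S1.2]{DSV}. That $\exp(\ad_e)$ intertwines
$\partial+\ad_b$ and $\partial+\ad_a$ is a known property of the
finished model \cite[\S3]{LS}, \cite[Proposition 1.5]{Sim}. Its
enveloping algebra was studied by Buijs and Murillo \cite{BM}. Bandiera
and Sch\"atz \cite[\S1.3, Remark 2.21]{BS} showed, using homotopy
transfer and iterated integrals, that exponentiating $e$ identifies this
algebra with the cobar construction on the chains of the interval. What
we add is to use the trick before $\partial^2=0$ is known, and to obtain
that equation from the commutation properties of $\partial^2$.

\section{Preliminaries on derivations as operators}

\noindent{\bf Series.} Fix a field of characteristic $0$ and finitely
many graded letters. Let $T$ be the graded algebra of noncommutative
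formal power series in these letters, with bracket
$[x,y]=xy-(-1)^{|x||y|}yx$. The \emph{order} of a series is the length
of its shortest word. As usual, the completed free graded Lie algebra
$L$ is the closed Lie subalgebra of $T$ generated by the
letters.\footnote{For readers who define free Lie algebras abstractly,
here is the classical Dynkin--Specht--Wever proof that the natural map
$\iota$ to $T$ is injective. Put
$\rho(x_1\cdots x_n)=[x_1,[x_2,\ldots,x_n]]$ on nonempty words. The
Jacobi identity gives $\rho(\iota(y)w)=[y,\rho(w)]$, and then by
induction $\rho\iota(y)=ny$ for $y$ of length $n$.}

Derivations are continuous and of degree $-1$, so a derivation of $L$ is
determined by its values on the letters. Any values in $L$ of the right
degrees define, by the Leibniz rule on words, a derivation of $T$ which
preserves $L$, kills $1$ and does not lower order. Fix such a derivation
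$\partial$. \emph{We do not assume that $\partial^2=0$.}

\head{Operators.} We consider homogeneous linear operators on $T$ which
do not lower order. Identify $x\in T$ with left multiplication by $x$;
the element is recovered by applying the operator to $1$. Write $D$ for
the operator $y\mapsto\partial y$, so that $Dx$ denotes a composition
while $\partial x$ is an element of $T$. The Leibniz rule becomes
\begin{equation}\label{Leib}
Dx-(-1)^{|x|}xD=\partial x .
\end{equation}

For $e\in L_0$ and an operator $X$, put $E(X)=eX-Xe$. On $L$ this is
$\ad_e$. Since $E^n(X)$ raises order by at least $n$, we may substitute
$E$ into any power series. The maps $X\mapsto eX$ and $X\mapsto Xe$
commute, so
$$\exp(E)(X)=gXg^{-1},\qquad\text{where } g=\exp e\in T.$$

\head{Flatness and flows.} For $x\in L_{-1}$, rule \eqref{Leib} gives
\begin{align}
(D+x)^2&=D^2+\partial x+\tfrac12[x,x],\label{sq}\\
E(D+x)&=(\ad_e)x-\partial e.\label{com}
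\end{align}
As in \cite{LS}, $x$ is \emph{flat} if $\partial x+\frac12[x,x]=0$, and
the \emph{flow} generated by $e$ is given by the equation
$du/dt=\partial e-(\ad_e)u$ for $u\in L_{-1}[[t]]$. By \eqref{com} this
equation is $\frac{d}{dt}(D+u)=-E(D+u)$. Its unique solution with given
$u(0)$ is therefore
\begin{equation}\label{flow}
D+u(t)=\exp(-tE)\bigl(D+u(0)\bigr).
\end{equation}
In each word length $u(t)$ is a polynomial in $t$, so $u(1)$ is defined.

\section{The model of the interval}

Take the letters to be $a$, $b$ and $e$, of degrees $-1$, $-1$ and $0$.

\begin{thm}[Lawrence--Sullivan]
Exactly one derivation $\partial$ of $L$ makes $a$ and $b$ flat and has
the property that the flow generated by $e$, started at $a$, reaches $b$
at time $1$. Its value on $e$ is given by \eqref{LS}, and it satisfies
$\partial^2=0$.
\end{thm}

\begin{proof}
Flatness prescribes $\partial a$ and $\partial b$. Whatever the value of
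$\partial e$, by \eqref{flow} the flow carries $a$ to $b$ if and only if
\begin{equation}\label{conj}
D+a=\exp(E)(D+b)=g\,(D+b)\,g^{-1}.
\end{equation}
Subtract $D+b$ and apply $\beta(E)$, which is invertible because
$\beta(0)=1$. By \eqref{com}, we obtain the equivalent equation
$$\beta(E)(a-b)=E(D+b)=(\ad_e)b-\partial e,$$
which is \eqref{LS}. So exactly one derivation meets the conditions.

For this derivation, flatness and \eqref{sq} give
$$(D+a)^2=D^2=(D+b)^2 .$$
Every operator commutes with its own square. Thus $D^2$ commutes with
$D$, $D+a$ and $D+b$, and hence with $a$ and $b$. Squaring \eqref{conj}
gives $D^2=gD^2g^{-1}$, so $D^2$ commutes with $g$, and hence with
$e=\log g$. It therefore commutes with every word $w$, and
$$\partial^2w=D^2(w\cdot1)=w\,D^2(1)=0 .$$
By continuity, $\partial^2=0$.
\end{proof}

\begin{rem}
Writing \eqref{conj} as $(D+a)g=g(D+b)$ and applying it to $1$ gives
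$\partial g=gb-ag$. Together with $\partial a=-a^2$ and
$\partial b=-b^2$, this allows a direct check of the signs:
$$\partial^2g=(gb-ag)b-gb^2+a^2g+a(gb-ag)=0 .$$
In terms of $s=g-1$ we have $\partial s=b-a+sb-as$. This is the
Baues--Lemaire cylinder recalled in \cite[\S3]{BM}, and we recover the
identification found in \cite{BS}.
\end{rem}

\head{Comparison with other proofs.} In \cite{LS} the generators $a$ and
$b$ are treated by the Jacobi identity. For $e$, a bracket calculation
shows that the curvature $f=\partial u+\frac12[u,u]$ satisfies
$df/dt=\partial^2e-(\ad_e)f$, and this equation is then solved with
$f(0)=f(1)=0$. That is the infinitesimal counterpart of squaring
\eqref{conj}. Here the calculation and the second differential equation
are both replaced by $(gXg^{-1})^2=gX^2g^{-1}$.

The cylinder argument \cite[Theorem 2.3]{Cyl}, read as a proof of
existence, starts from an auxiliary DGLA, free on a flat element $a$ and
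a pair $e$, $de$. One introduces a derivation $i$ of degree $+1$ with
$i(a)=e$, exponentiates $\theta=[d,i]$ to a DGLA automorphism, and
computes $b=\exp(\theta)a$ by induction. One then shows that $a,b,e$ are
again free generators and solves for $de$. Quoting the invariance of
flatness under gauge transformations removes $\theta$, but it moves that
work into the quoted theorem and leaves the change of generators. The
proof above needs no second differential, no change of free generators
and no invariance theorem. Its calculations with $\partial$ are
\eqref{sq} and \eqref{com}, each a single use of the Leibniz rule.

\section{Graphs and subdivision}

The equivalence of \eqref{LS} and \eqref{conj} did not require $a,b,e$
to be letters. It holds for any $a,b\in L_{-1}$ and $e\in L_0$ in the
setting of Section 2.

Given a finite oriented graph, take a flat letter of degree $-1$ for
each vertex, and for each edge a letter of degree $0$ with $\partial$
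given by \eqref{LS}. As before, $D^2$ commutes with every letter, so we
obtain a DGLA. A single loop gives the model of the circle, with
$\partial e=[e,a]$.

Let $A$ be the model of the interval, and let $B$ be the model of the
graph with an edge $e_1$ from $a_0$ to $a_1$ and an edge $e_2$ from
$a_1$ to $a_2$. The series $h=\log(\exp e_1\,\exp e_2)$ lies in $B$ by
the Baker--Campbell--Hausdorff theorem. The second theorem of \cite{LS}
now follows without the three lemmas in the appendix of that paper.

\begin{thm}[Lawrence--Sullivan]
The continuous Lie homomorphism $p\colon A\to B$ with $p(a)=a_0$,
$p(b)=a_2$ and $p(e)=h$ commutes with the differentials.
\end{thm}

\begin{proof}
It suffices to check the generators. For $a$ and $b$ this is the
flatness of $a_0$ and $a_2$. Put $g_j=\exp e_j$. Applying \eqref{conj}
to each edge in turn gives
$$D+a_0=g_1(D+a_1)g_1^{-1}=(g_1g_2)(D+a_2)(g_1g_2)^{-1}.$$
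Since $g_1g_2=\exp h$, this is \eqref{conj} for $a_0,a_2,h$. Hence
\eqref{LS} holds for these three elements, which says that
$\partial h=p(\partial e)$.
\end{proof}

\end{document}
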